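\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=cyan]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\title{Counting Hamiltonian $\ell$-Cycles One Edge at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $0\le \ell<k-1$ and $\delta>1/2$. Ferber, Hardiman and Mond proved that an $n$-vertex $k$-graph with minimum co-degree $\delta n$ contains, up to a factor $(1-o(1))^n$, at least as many Hamiltonian $\ell$-cycles as one expects in a random $k$-graph of density $\delta$. We give a short proof of this theorem from textbook tools. We grow a single random path, choosing each edge so that each of its new vertices is exactly uniform among the unused ones. Relative co-degrees into the unused set are then martingales, and the count follows from the chain rule for entropy. The proof needs neither the Cuckler--Kahn theorem nor any earlier result on the existence of Hamiltonian cycles.
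\end{abstract}

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, minimum degree $n/2$ forces a Hamiltonian cycle in a graph on $n\ge3$ vertices. S\'ark\"ozy, Selkow and Szemer\'edi~\cite{SSS} showed that it forces $c^n n!$ of them for some constant $c>0$. Cuckler and Kahn~\cite{CK} then found the best constant: minimum degree $\delta n\ge n/2$ gives at least $(1-o(1))^n\,n!\,\delta^n$ Hamiltonian cycles, which matches a random graph of density $\delta$.

We are concerned with the corresponding statement for $k$-uniform hypergraphs, or \emph{$k$-graphs}. Let $0\le\ell<k$, and suppose that $k-\ell$ divides $n$. Arrange $n$ vertices around a circle and take every $(k-\ell)$-th segment of $k$ consecutive vertices, so that successive segments share $\ell$ vertices. These $n/(k-\ell)$ segments are the edges of a \emph{Hamiltonian $\ell$-cycle}. For $\ell=0$ this is a perfect matching, and for $\ell=k-1$ the cycle is called \emph{tight}. We write $\Psi_k(n,\ell)$ for the number of Hamiltonian $\ell$-cycles of the complete $n$-vertex $k$-graph. For $\delta>1/2$, an $n$-vertex $k$-graph is \emph{$\delta$-Dirac} if its minimum co-degree is at least $\delta n$, that is, if every $(k-1)$-set of vertices lies in at least $\delta n$ edges.

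R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS} proved that large $\delta$-Dirac $k$-graphs have tight Hamiltonian cycles. Glock, Gould, Joos, K\"uhn and Osthus~\cite{GGJKO} counted Hamiltonian $\ell$-cycles in such $k$-graphs up to a factor $e^{O(n)}$, and Montgomery and Pavez-Sign\'e~\cite{MP} gave a simple proof of a bound of the same precision. The sharp exponential factor was obtained for $\ell\le k/2$ by Ferber, Krivelevich and Sudakov~\cite{FKS}, and for all $\ell<k-1$ by Ferber, Hardiman and Mond~\cite{FHM}. Our purpose is to give a simple proof of the last result, which we state with the error term that the proof provides.

\begin{theorem}\label{thm:main}
Fix integers $0\le\ell<k-1$ and a real $\delta>1/2$, and let $n$ be a sufficiently large multiple of $k-\ell$. Then every $\delta$-Dirac $k$-graph on $n$ vertices has at least
\[
e^{-O(n^{3/4})}\cdot\Psi_k(n,\ell)\cdot\delta^{\frac{n}{k-\ell}}
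=(1-o(1))^n\cdot\Psi_k(n,\ell)\cdot\delta^{\frac{n}{k-\ell}}
\]
Hamiltonian $\ell$-cycles.
\end{theorem}

We know of two earlier proofs of the bound on the right. The one in~\cite{FHM} partitions the vertices at random, builds systems of paths out of perfect matchings between the parts, and joins the paths through reserved sets. It takes the number of matchings from the Cuckler--Kahn theorem, and the joins from a Hamiltonian connectedness lemma~\cite{GGJKO} which rests on~\cite{RRS}. The other is due to Joos and Xie~\cite{JX}, who prove a more general entropy bound that also covers tight cycles. They concatenate short random walks guided by the evenly spread fractional matchings of Kwan, Safavi and Wang~\cite{KSW}. This requires mixing estimates, and the matching has to be repaired after each walk.

The proof below has no partitions, no counting of matchings and no mixing estimates. It quotes only Azuma's inequality, basic properties of entropy, and Erd\H{o}s's theorem on complete partite subhypergraphs.

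\section{Proof outline}

The proof has three steps. $(i)$ We set aside a short tight path $A$. $(ii)$ We extend $A$ at random, one edge at a time, until the set $U$ of unused vertices has size about $n^{2/3}$. $(iii)$ We close the path into a cycle through $U$, and insert what remains of $U$ into $A$.

All the counting takes place in step $(ii)$. Each new edge brings $k-\ell\ge2$ new vertices. In Section~\ref{sec:edge} we show that, as long as $U$ inherits the co-degree condition, they can be chosen so that \emph{each of them is exactly uniform on $U$}, while their joint entropy falls short of that of an unrestricted choice by at most about $\log(1/\delta)$. Because of this uniformity, the proportion of $U$ that lies in any fixed set is a martingale. So $U$ keeps the co-degree condition to the end, and each edge costs a factor of about $\delta$ in the count (Section~\ref{sec:paths}). Steps $(i)$ and $(iii)$ only concern existence, and are carried out in Section~\ref{sec:close}.

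Several ideas come from earlier work. Guiding a random walk by a fractional perfect matching of large entropy is the approach of Cuckler and Kahn~\cite{CK}. Renewing the matching on the unused set, while maintaining the co-degree condition there, is done in~\cite{GGJKO,JX} after walks of polynomial length. The use of $k-\ell\ge2$ to pass to an auxiliary graph appears in~\cite{FKS,FHM}, and steps $(i)$ and $(iii)$ follow the absorbing method of~\cite{RRS}. The simplification comes from taking a new fractional matching \emph{in the link of the end of the path, at every step}, so that there is no bias to control.

\section{Auxiliary results}

Throughout, $H=(V,E)$ is a $\delta$-Dirac $k$-graph on $n$ vertices, $n$ is large, logarithms are natural, and implicit constants depend only on $k$ and $\delta$. We put
\[
s=k-\ell\ge2,\qquad \gamma=\delta-\tfrac12,\qquad \eps=n^{-1/4},\qquad \eta=\delta-2\eps\ge\tfrac12+\tfrac\gamma2,\qquad r=\lfloor n^{2/3}\rfloor .
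\]
For a $(k-1)$-set $X$ let $N(X)=\{v\in V: X\cup\{v\}\in E\}$. Sequences of vertices always have distinct entries, and we treat them as sets when convenient. A \emph{window} of a sequence consists of $k$ consecutive entries. A \emph{tight path} is a sequence of at least $k-1$ vertices in which every window is an edge.

\begin{definition}
A set $U\subseteq V$ is \emph{good} if $|N(X)\cap U|\ge\eta|U|$ for every $(k-1)$-set $X\subseteq V$.
\end{definition}

\subsection{Concentration and entropy}

We use Azuma's inequality in the following form (see~\cite{JLR}).

\begin{lemma}\label{lem:azuma}
If $D_0,\dots,D_m$ is a martingale with $|D_i-D_{i-1}|\le c_i$ for all $i\in[m]$, then for every $t>0$ we have $\Pr[D_m\le D_0-t]\le\exp\bigl(-t^2/(2\sum_i c_i^2)\bigr)$.
\end{lemma}

The \emph{entropy} of a random variable $\xi$ with finitely many values is $h(\xi)=-\sum_a\Pr[\xi=a]\log\Pr[\xi=a]$. It is at most the logarithm of the number of values, with equality if $\xi$ is uniform, and it obeys the chain rule $h(\xi_1,\dots,\xi_m)=\sum_i h(\xi_i\mid\xi_1,\dots,\xi_{i-1})$ (see~\cite{CT}). Suppose that $\xi$ has at most $K$ values and that $\Pr[\xi\notin\mathcal P]\le q<1$. Revealing first whether $\xi\in\mathcal P$, we get
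\begin{equation}\label{eq:fano}
h(\xi)\le\log2+\log|\mathcal P|+q\log K .
\end{equation}

\subsection{Choosing a random edge with uniform vertices}\label{sec:edge}

The next lemma is the entropy bound of Cuckler and Kahn~\cite[Theorem~1.3]{CK} for fractional perfect matchings, in probabilistic language. Their algebraic proof was recently simplified by Gvozdi\'c~\cite{Gv}. We argue differently: we scale the adjacency matrix in the sense of Sinkhorn~\cite{Si}, by the usual convex minimization, and look at the heaviest vertex.

\begin{lemma}\label{lem:graph}
Let $G$ be a graph on $u$ vertices with minimum degree at least $\eta u$, where $\eta>1/2$. Then there is a random ordered pair $(x,y)$ of adjacent vertices such that each of $x$ and $y$ is uniform on $V(G)$, and $h(x,y)\ge\log(\eta u^2)$.
\end{lemma}

\begin{proof}
Let $L$ be the space of functions $w\colon V(G)\to\RR$ with $\sum_a w(a)=0$. For $w\in L$ put
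\[
\rho_w(a)=\sum_{b\in N_G(a)}e^{w(a)+w(b)},\qquad F(w)=\sum_a\rho_w(a).
\]
Let $z$ be a vertex at which $w$ takes its maximum value $\mu\ge0$, and let $d$ be the degree of $z$. The $u-d$ vertices outside $N_G(z)$ have total weight at most $(u-d)\mu$, so $N_G(z)$ has total weight at least $-(u-d)\mu$. Since $e^t\ge1+t$,
\begin{equation}\label{eq:heavy}
\rho_w(z)\ge d+d\mu-(u-d)\mu\ge\eta u+(2\eta-1)u\mu .
\end{equation}
All values of $w$ lie in $[-u\mu,\mu]$, so \eqref{eq:heavy} shows that $F(w)\to\infty$ as $\|w\|\to\infty$ in $L$. We may therefore fix $w$ minimizing $F$ on $L$. The gradient of $F$ at $w$ is $2\rho_w$, and it is orthogonal to $L$. Hence $\rho_w$ is constant, and \eqref{eq:heavy} gives $F(w)=u\rho_w(z)\ge\eta u^2$.

Give each ordered pair $(a,b)$ of adjacent vertices probability $e^{w(a)+w(b)}/F(w)$. Both coordinates of the resulting pair $(x,y)$ are uniform, because $\rho_w$ is constant. In particular $\EE\,w(x)=\EE\,w(y)=0$, and so
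\[
h(x,y)=\log F(w)-\EE\,w(x)-\EE\,w(y)\ge\log(\eta u^2).\qedhere
\]
\end{proof}

This gives one step of our process. We define the step for every set $U$, good or not, so that the process never has to stop early.

\begin{corollary}\label{cor:step}
Let $U\subseteq V$ have size $u\ge s$, and let $S\subseteq V\setminus U$ have size $\ell$. Then there is a random sequence $T$ of $s$ vertices of $U$ such that
\begin{enumerate}
\item each entry of $T$ is uniform on $U$;
\item $h(T)\ge\log\bigl(\eta\cdot u!/(u-s)!\bigr)$;
\item if $U$ is good, then $S\cup T$ is always an edge of $H$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $U$ is not good, let $T$ be uniformly random. Otherwise, choose a uniformly random sequence $Z$ of $s-2$ vertices of $U$. Let $G$ be the graph on $U\setminus Z$ in which $a$ and $b$ are adjacent when $S\cup Z\cup\{a,b\}\in E$. The degree of $a$ in $G$ is $|N(S\cup Z\cup\{a\})\cap U|\ge\eta u\ge\eta|V(G)|$. Choose $(x,y)$ by Lemma~\ref{lem:graph} and let $T=(Z,x,y)$, so that (iii) holds. Given $Z$, each of $x$ and $y$ is uniform on $U\setminus Z$, and (i) follows by symmetry. Finally, the chain rule gives
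\[
h(T)\ge\log\frac{u!}{(u-s+2)!}+\log\bigl(\eta(u-s+2)^2\bigr)\ge\log\frac{\eta\cdot u!}{(u-s)!}.\qedhere
\]
\end{proof}

\subsection{Constructing many long $\ell$-paths}\label{sec:paths}

We now iterate Corollary~\ref{cor:step}.

\begin{lemma}\label{lem:paths}
Let $A$ be a sequence of vertices with $\ell\le|A|\le\eps n$, and let $m$ be the least integer with $n-|A|-ms\le r$. Let $\mathcal P$ be the set of sequences $P=(v_1,\dots,v_{ms})$ in $V\setminus A$ such that
\begin{enumerate}[label=(\alph*)]
\item for each $j\in[m]$, the window of the concatenation $AP$ ending at $v_{js}$ is an edge;
\item the set $V\setminus(A\cup P)$ is good.
\end{enumerate}
Then $|\mathcal P|\ge\eta^m(n-|A|)!/(e\cdot r!)$.
\end{lemma}

\begin{proof}
Let $U_0=V\setminus A$. For $i=1,\dots,m$ in turn, choose $T_i$ by Corollary~\ref{cor:step}, applied to $U_{i-1}$ and the last $\ell$ vertices of $AT_1\cdots T_{i-1}$, and put $U_i=U_{i-1}\setminus T_i$. The sizes $u_i=|U_i|=n-|A|-is$ are not random, and $r/2\le u_m\le r$. Let $P=T_1\cdots T_m$. By (iii), we have $P\in\mathcal P$ whenever all the sets $U_i$ are good.

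Fix a $(k-1)$-set $X$ and let $D_i=|N(X)\cap U_i|/u_i$. Then $D_0\ge\delta-\eps$, and
\[
D_i-D_{i-1}=\frac{sD_{i-1}-|N(X)\cap T_i|}{u_i}.
\]
By (i), the numerator has mean zero given $T_1,\dots,T_{i-1}$. Thus $(D_i)$ is a martingale with $|D_i-D_{i-1}|\le s/u_i$. Since $\sum_i u_i^{-2}\le\sum_{t\ge u_m}t^{-2}\le4/r$, Lemma~\ref{lem:azuma} gives
\[
\Pr[D_i<\eta]\le\exp\bigl(-\eps^2r/(8s^2)\bigr)=\exp\bigl(-\Omega(n^{1/6})\bigr)
\]
for every $i$. There are at most $n^k$ pairs $(X,i)$, so $\Pr[P\notin\mathcal P]\le n^{-2}$. Now (ii), the chain rule and \eqref{eq:fano} yield
\[
\log\frac{\eta^m\,u_0!}{u_m!}=\sum_{i=1}^m\log\frac{\eta\cdot u_{i-1}!}{u_i!}\le h(P)\le\log2+\log|\mathcal P|+\frac{\log n!}{n^2}\le\log|\mathcal P|+1.\qedhere
\]
\end{proof}

\subsection{Closing a long $\ell$-path into a Hamiltonian $\ell$-cycle}\label{sec:close}

It remains to choose $A$ so that every path from Lemma~\ref{lem:paths} can be completed.

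\begin{lemma}\label{lem:close}
There is a tight path $A$ with $|A|=O(r\log n)$ and the following property. Let $U\subseteq V\setminus A$ be a good set with $r/2\le|U|\le r$, and let $X$ be a sequence of $k-1$ vertices outside $A\cup U$. Then some tight path with vertex set $X\cup U\cup A$ begins with $X$ and ends with the last $k-1$ vertices of $A$, in their order on $A$.
\end{lemma}

This is immediate from the connectedness lemma quoted in~\cite{FHM}, namely~\cite[Lemma~3.7]{GGJKO}: for fixed $\delta'>1/2$, any two disjoint sequences of $k-1$ vertices in a large $\delta'$-Dirac $k$-graph are the beginning and the end of a spanning tight path. Indeed, one can let $A$ be any $k-1$ vertices and apply that lemma to $H[X\cup U\cup A]$, which is $(1/2+\gamma/4)$-Dirac. A reader content with this may go straight to Section~\ref{sec:proof}.

To keep the paper self-contained we also prove Lemma~\ref{lem:close} directly, through versions of the absorbing and connecting lemmas of~\cite{RRS}. Both are obtained by choosing vertices one by one, each from the intersection of at most two neighbourhoods.

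\subsubsection{Finding an absorbing path}

\begin{claim}\label{clm:absorb}
There is a tight path $A$ with $|A|=O(r\log n)$ such that, for every $R\subseteq V\setminus A$ with $|R|\le r$, some tight path on $A\cup R$ agrees with $A$ in its first $k-1$ and its last $k-1$ entries.
\end{claim}

\begin{proof}
A \emph{block} is a sequence $B=(b_1,\dots,b_{2k-2})$. It \emph{absorbs} $v$ if $b_1\cdots b_{k-1}\,v\,b_k\cdots b_{2k-2}$ is a tight path. Let $Q$ be a tight path with at most $\gamma n/2$ vertices, and let $v\notin Q$. We count the blocks $B$ that absorb $v$ and for which $QB$ is a tight path, by choosing $b_1,b_2,\dots$ in order. Each $b_i$ has to complete at most two edges, one in $QB$ and one through $v$. Any two $(k-1)$-sets have at least $2\gamma n$ common neighbours, so there are at least $\gamma n$ choices of a new vertex $b_i$. This gives at least $cn^{2k-2}$ blocks, where $c=\gamma^{2k-2}$. By averaging, for any nonempty set $W\subseteq V\setminus Q$ we can extend $Q$ by a block that absorbs at least $c|W|$ vertices of $W$.

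Repeat this, each time with $W$ the set of vertices off the path that have not yet been absorbed. After at most $\lceil c^{-1}\log n\rceil$ blocks no such vertex is left; call this a round. Let $A$ be the result of $r$ successive rounds, starting from any $k-1$ vertices. Then $|A|=O(r\log n)$, so the bound $\gamma n/2$ is never reached, and each $v\notin A$ is absorbed by a block from every round. Given $R$, insert its $i$-th vertex into the middle of a block from round $i$ that absorbs it. A window containing an inserted vertex stays inside the enlarged block, so this gives the required path.
\end{proof}

\subsubsection{Connecting through a good set}

We first find many walks of a fixed shape, and then remove their repeated vertices by a standard use of the following theorem. A different short proof of the connecting lemma, based on an idea of Reiher, appears in~\cite{JK}.

\begin{theorem}[Erd\H{o}s~\cite{Er}]\label{thm:erdos}
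Fix integers $d,t\ge2$ and a real $c>0$. If $U$ is a sufficiently large finite set, then every subset of $U^d$ of size at least $c|U|^d$ contains a product $B_1\times\dots\times B_d$ with $|B_1|=\dots=|B_d|=t$.
\end{theorem}

\begin{claim}\label{clm:connect}
Let $U$ be a good set with $|U|\ge r/2$, and let $X,Y$ be disjoint sequences of $k-1$ vertices outside $U$. Then there is a tight path $XQY$ with $Q\subseteq U$.
\end{claim}

\begin{proof}
Take variables $x_i,y_i,z_i$ for $i\in[k-1]$. For $0\le i\le k-1$ let $W_i$ be the word $y_1\cdots y_i\,x_{i+1}\cdots x_{k-1}$, and consider the word
\begin{equation}\label{eq:word}
X\;W_0\;z_1\;W_1\;z_2\;\cdots\;z_{k-1}\;W_{k-1}\;Y .
\end{equation}
For $k=3$, for instance, this is $X\,x_1x_2\,z_1\,y_1x_2\,z_2\,y_1y_2\,Y$. A window containing $z_i$ consists of a suffix of $W_{i-1}$, then $z_i$, and then the complementary prefix of $W_i$. As $W_{i-1}$ and $W_i$ differ in only one position, its set of variables is $W_{i-1}\cup\{z_i\}$ or $W_i\cup\{z_i\}$. Every other window lies in $XW_0$ or in $W_{k-1}Y$. In particular, no window contains a variable twice.

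Call an assignment of distinct vertices of $U$ to the variables \emph{admissible} if it turns every window of \eqref{eq:word} into an edge. If we assign $x_1,\dots,x_{k-1}$, then $y_{k-1},\dots,y_1$, and then the $z_i$, each variable has to complete at most two edges. Any two $(k-1)$-sets have at least $(2\eta-1)|U|\ge\gamma|U|$ common neighbours in $U$, so there are at least $(\gamma|U|/2)^{3k-3}$ admissible assignments.

By Theorem~\ref{thm:erdos}, we can give each variable a $k$-subset of $U$ so that every choice of values from these sets is admissible. The sets are pairwise disjoint, since admissible assignments are injective. Each variable occurs at most $k$ times in \eqref{eq:word}; replace its occurrences by distinct members of its set. The resulting sequence has no repeated vertex, and each of its windows agrees with an admissible assignment and so is an edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:close}]
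Take $A$ from Claim~\ref{clm:absorb}, and let $Y$ be its first $k-1$ vertices. Given $U$ and $X$, Claim~\ref{clm:connect} provides a tight path $XQY$ with $Q\subseteq U$. Claim~\ref{clm:absorb} with $R=U\setminus Q$ provides a tight path $A'$ on $A\cup R$ with the same ends as $A$. Then $XQA'$ is as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An ordering $(v_1,\dots,v_n)$ of $V$ determines a Hamiltonian $\ell$-cycle of the complete $k$-graph on $V$, with edges
\[
e_j=\{v_{js-k+1},\dots,v_{js}\},\qquad j\in[n/s],
\]
where indices are taken modulo $n$. By symmetry, each such cycle comes from exactly $n!/\Psi_k(n,\ell)$ orderings. (For $\ell=0$ this is true whether or not the cyclic order of the edges is regarded as part of the cycle.) It therefore suffices to find $e^{-O(n^{3/4})}\delta^{n/s}n!$ orderings in which every $e_j$ is an edge of $H$.

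Let $A$ be given by Lemma~\ref{lem:close}. As $|A|=O(n^{2/3}\log n)\le\eps n$, we may take $m$ and $\mathcal P$ from Lemma~\ref{lem:paths}. Let $P=(v_1,\dots,v_{ms})\in\mathcal P$. The set $U=V\setminus(A\cup P)$ is good by (b), and $r/2\le|U|\le r$. Apply Lemma~\ref{lem:close} with $X$ the last $k-1$ vertices of $P$. This extends $P$ to an ordering $(v_1,\dots,v_n)$ of $V$ in which $v_{ms-k+2}\cdots v_n$ is a tight path ending with the last $k-1$ vertices of $A$. For $j>m$, the set $e_j$ is a window of this tight path. For $j\le m$, it is the window of $AP$ ending at $v_{js}$, which is an edge by (a). So all the $e_j$ are edges of $H$.

Different sequences $P$ give different orderings, and their number is
\[
|\mathcal P|\ge\frac{\eta^m(n-|A|)!}{e\cdot r!}\ge\frac{(1-4\eps)^{n}}{e\cdot n^{|A|+r}}\cdot\delta^{n/s}\,n!=e^{-O(n^{3/4})}\,\delta^{n/s}\,n!,
\]
where we used $m\le n/s$ and $(1-4\eps)\delta\le\eta\le1$.
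\end{proof}

\section{Concluding remarks and open problems}

The hypothesis $\ell<k-1$ is used only in Corollary~\ref{cor:step}. In a tight path each edge brings a single new vertex, which must lie in a prescribed neighbourhood and so in general cannot be uniform on the unused set. Our argument therefore does not recover the theorem of Joos and Xie~\cite{JX} on tight cycles.

We chose $\eps$ and $r$ for convenience and did not optimize the error term. The martingales of Lemma~\ref{lem:paths} may fluctuate by about $u^{-1/2}$ when $u$ vertices remain, which suggests that this method will not bring the loss below $e^{O(\sqrt n)}$.

\begin{question}
Can the factor $e^{-O(n^{3/4})}$ in Theorem~\ref{thm:main} be replaced by $n^{-O(1)}$?
\end{question}

When $k-\ell$ does not divide $k$, Hamiltonian $\ell$-cycles already exist at co-degrees below $n/2$~\cite{KMO}, and Ferber, Hardiman and Mond~\cite{FHM} asked for their number in that range. It is known up to a factor $e^{O(n)}$~\cite{MP}. A sharp count by our method would need a substitute for Lemma~\ref{lem:graph}, which fails for $\eta<1/2$: an unbalanced complete bipartite graph has no random edge with uniform endpoints.

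\end{document}
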